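\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\bn{{B^n}}
\newcommand\pbn{{\partial\bn}}
\newcommand\Hh{$H$-harmonic }
\newcommand\bH{\mathbf H}
\newcommand\On{{O(n)}}
\newcommand\HH{{\mathcal H}}
\newcommand\EE{{\mathcal E}}
\newcommand\one{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Moebius stable Hilbert spaces]{Classification of Moebius stable Hilbert spaces of $H$-harmonic functions on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

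\begin{abstract}
We determine all Hilbert spaces of hyperbolic-harmonic functions on the real unit ball on which every
Moebius map acts boundedly, and find the order of growth of the action on each of them.
In particular, if the Moebius maps have norms at most~$M$, then the semi-norm lies within the factor~$M$
of a multiple of the hyperbolic Dirichlet semi-norm, and this factor is best possible.
The case $M=1$ gives the uniqueness theorem of Blaschke and Engli\v s.
\end{abstract}

\maketitle

\section{Introduction}
Consider the unit ball $\bn\subset\RR^n$, $n>2$, with the hyperbolic metric $2|dx|/(1-|x|^2)$.
Its isometries form the Moebius group~$G$, which is generated by $\On$ and the involutions
$$ \phi_a(x) := \frac{a|x-a|^2+(1-|a|^2)(a-x)}{1-2\spr{x,a}+|x|^2|a|^2}, \qquad a\in\bn. $$
A function $f:\bn\to\CC$ is \emph{$H$-harmonic} if it solves the Laplace equation of this metric,
$$ (1-|x|^2)\Delta f(x)+2(n-2)\spr{x,\nabla f(x)}=0. $$
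The group $G$ acts by composition on the space $\HH$ of all such functions.

Stoll \cite[p.~180]{St} asked about Hilbert spaces in $\HH$ invariant under this action.
Blaschke, Engli\v s and Youssfi \cite{BEY} found one, by showing that $G$ preserves the hyperbolic Dirichlet semi-norm
\begin{equation}\label{dir}
\|f\|_\circ^2:=\sum_{m\ge1}\gamma_m\|f_m\|_\pbn^2,\qquad \gamma_m:=\frac{(n-1)_m}{\Gamma(m)},
\end{equation}
where $f=\sum_m f_m$ is the expansion into solid harmonics. Blaschke and Engli\v s \cite{BE} then proved
that every $G$-invariant semi-norm of the form $(\sum_m c_m\|f_m\|^2_\pbn)^{1/2}$ is a multiple of~$\|\cdot\|_\circ$.
Their proof compares Taylor coefficients in an exact identity, so it needs the action to be isometric.

More is known for holomorphic functions. Besides the isometric uniqueness of the Dirichlet space on the complex
ball~\cite{Zh}, there is uniqueness up to equivalence of semi-norms when the action is uniformly bounded
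and the space satisfies suitable continuity hypotheses. This goes back to Arazy and Fisher \cite{AF} for the disc;
see Calzi and Peloso \cite{CP} for the ball and for the history. Without uniformity, Lef\`evre, Li, Queff\'elec and
Rodr\'\i guez-Piazza \cite{LLQR} showed that all automorphisms of the disc act boundedly on a weighted Hardy space
precisely when the weight $(w_m)$ is \emph{slowly oscillating}, meaning that $w_k/w_m$ is bounded for
$\frac12\le k/m\le2$. Norm estimates on the disc appear in \cite{GP} and~\cite{HJ}, and weighted $\ell^p$ spaces
are treated in~\cite{CZ}. In general representation theory, different norms on one Harish-Chandra module
are compared, with a loss of derivatives, in~\cite{BGKKS}.

Here we assume only that each single Moebius map acts boundedly. We show in Theorem~\ref{class} that,
modulo constants and up to equivalence, the Hilbert spaces of \Hh functions with this property are exactly those with the norms
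\begin{equation}\label{wnorm}
\|f\|_w^2:=\sum_{m\ge1}w_m\|f_m\|_\circ^2
\end{equation}
where $w$ is slowly oscillating. Neither the point evaluations nor the orbits $\phi\mapsto f\circ\phi$ are
assumed continuous. We also show that the supremum of the norms of the Moebius maps which move the origin by
hyperbolic distance at most $t$ is comparable to the square root of
\begin{equation}\label{Omega}
\Omega_w(t):=\sup\{w_k/w_m:\ |\log(k/m)|\le t\}.
\end{equation}
This leads to a stronger uniqueness theorem (Theorem~\ref{uniq}). Unless the semi-norm is equivalent
to~$\|\cdot\|_\circ$, the norm of $f\mapsto f\circ\phi_a$ tends to infinity as $|a|\to1$. Moreover,
if $\|f\circ\phi\|\le M\|f\|$ for all $f$ and~$\phi$, then
$$ M^{-1}\alpha\|f\|_\circ\le\|f\|\le M\alpha\|f\|_\circ $$
for some $\alpha>0$, and the factor $M$ is optimal. Taking $M=1$ recovers~\cite{BE}.

The main step is to average the given semi-norm over the whole group against an exponentially decaying density.
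For the averaged semi-norm, the bound on the action can be differentiated at the identity, and this controls
the ratios of consecutive weights. No asymptotics of special functions are required.

Section~\ref{prelim} fixes the notation. Section~\ref{calc} studies the generator of the hyperbolic translations
and derives the norm estimates. The classification is proved in Section~\ref{sclass} and the uniqueness theorem
in Section~\ref{suniq}. Section~\ref{hol} carries both over to holomorphic functions, which in particular extends
the above result of \cite{LLQR} from the disc to the complex ball.

\section{Notation and preliminaries}\label{prelim}
The standard facts in this section can be found in \cite{St} and \cite[Chapter~5]{ABR}.
We give $\HH$ the Fr\'echet topology of locally uniform convergence, and write $\|\cdot\|_\pbn$ for the $L^2$ norm
with respect to the normalized measure on the sphere. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided
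inequalities up to constant factors.

Let $\bH^m$ be the space of \Hh extensions of the spherical harmonics of degree~$m$. These spaces are irreducible and
mutually inequivalent under~$\On$. Their dimensions $d_m\asymp m^{n-2}$ satisfy
\begin{equation}\label{dim}
d_m/\gamma_m\asymp1/m,\qquad \sup_{\bn}|f|^2\le d_m\|f\|_\pbn^2\quad(f\in\bH^m,\ m\ge1).
\end{equation}
Each $f\in\HH$ has a unique expansion $f=\sum_{m\ge0}f_m$, $f_m\in\bH^m$, converging in~$\HH$, with $f_0=f(0)$.
We also write $[f]_m$ for~$f_m$. This component is obtained by integrating $f\circ U$ over $U\in\On$ against a multiple
of the character of~$\bH^m$, so it depends continuously on~$f$. For $\zeta\in\pbn$,
$$ f_m(r\zeta)=\frac{(n-1)_m}{(\frac n2)_m}\,{}_2F_1\big(m,1-\tfrac n2;m+\tfrac n2;r^2\big)\,r^m f_m(\zeta), $$
and by Euler's integral the ${}_2F_1$ lies in $(0,1]$. Hence
\begin{equation}\label{point}
|f_m(x)|\lesssim m^{n}|x|^m\|f_m\|_\pbn,\qquad m\ge1.
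\end{equation}

A \emph{weight} is a sequence $w=(w_m)_{m\ge1}$ of positive numbers. If $w$ is slowly oscillating, then
there is $B>1$ such that, with $b:=\log_2B$,
\begin{equation}\label{slow}
w_k/w_m\le Be^{b|\log(k/m)|}\qquad\text{for all }k,m\ge1.
\end{equation}
By~\eqref{point}, any series $f=\sum f_m$ with $\|f\|_w<\infty$ then converges in~$\HH$, and
$|f(x)-f(0)|\lesssim\|f\|_w$ locally uniformly in~$x$.

For $\phi\in G$ let $\ell(\phi)$ be the hyperbolic distance from $0$ to~$\phi(0)$. Thus
$\ell(\phi\psi)\le\ell(\phi)+\ell(\psi)$ and $\ell(\phi^{-1})=\ell(\phi)$. The sets $\{\ell\le t\}$ are compact,
and their Haar measure grows exponentially in~$t$. Put $\zeta_0:=(0,\dots,0,1)$ and
$$ \tau_t(x):=\phi_a(-x),\qquad a=\tanh(t/2)\,\zeta_0,\quad t\in\RR. $$
The $\tau_t$ form a one-parameter group with $\ell(\tau_t)=|t|$, and each $\phi\in G$ factors as
\begin{equation}\label{KAK}
\phi=U\tau_{\ell(\phi)}V,\qquad U,V\in\On.
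\end{equation}

Finally, let $\EE$ be the space of \Hh extensions of functions in $C^\infty(\pbn)$, with the topology of
$C^\infty(\pbn)$. It embeds continuously in~$\HH$, and $\|\cdot\|_w$ is continuous on $\EE$ whenever $w$ grows at
most polynomially. For $f\in\EE$, the curve $u(t)=f\circ\tau_t$ is smooth in $\EE$ and satisfies $u'=Au$, where
$$ Af:=\frac d{dt}f\circ\tau_t\Big|_{t=0}. $$
This justifies the termwise differentiations below.

\section{Preparatory calculations}\label{calc}
We first describe how $A$ acts on solid harmonics.

\begin{lemma}\label{gen}
For $f\in\bH^m$, $m\ge1$, we have $Af=A^+f+A^-f$ with $A^\pm f\in\bH^{m\pm1}$. There are numbers $\kappa_m$, with
$\kappa_0=0$, and functions $e_m\in\bH^m$, with $\|e_m\|_\circ=1$, such that for all $m\ge1$:
\begin{itemize}
\item[(i)] $\spr{A^+f,g}_\circ=-\spr{f,A^-g}_\circ$ for $f\in\bH^m$, $g\in\bH^{m+1}$;
\item[(ii)] $\|A^+f\|_\circ\le\kappa_m\|f\|_\circ$ for $f\in\bH^m$;
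\item[(iii)] $A^+e_m=\kappa_me_{m+1}$, $A^-e_{m+1}=-\kappa_me_m$, $A^-e_1$ is a nonzero constant, and
$[e_m\circ\tau_t]_j$ is a real multiple of $e_j$ for all $j\ge1$ and $t\in\RR$;
\item[(iv)] $m\le2\kappa_m\le m+\frac n2$ and $2(\kappa_m^2-\kappa_{m-1}^2)\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the sphere, where $\frac d{dt}\tau_t(x)|_{t=0}=\zeta_0-x_nx$. If $p$ is a harmonic polynomial
homogeneous of degree~$m$, then $Ap=\partial_np-mx_np$ there. The polynomials $p^-:=\partial_np/(2m+n-2)$ and
$p^+:=x_np-|x|^2p^-$ are harmonic, so on the sphere
$$ x_np=p^++p^-,\qquad A^+p=-mp^+,\qquad A^-p=(m+n-2)p^-. $$
Multiplication by $x_n$ is self-adjoint on $L^2(\pbn)$ and $m\gamma_{m+1}=(m+n-1)\gamma_m$, which gives~(i).

Put $\nu:=\frac n2-1$. The spherical harmonics of degree $m$ have an orthonormal basis consisting of the functions
$$ P^{l+\nu}_{m-l}(x_n)\,Y(x_1,\dots,x_{n-1}),\qquad 0\le l\le m, $$
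where $Y$ runs through a suitably normalized orthogonal basis of the harmonic polynomials homogeneous of degree~$l$,
and $P_j^\lambda$ are the orthonormal Gegenbauer polynomials \cite[\S11.2]{Er}. By their recurrence
\cite[\S10.9]{Er}, the coefficient of $P_{j+1}^\lambda(s)$ in $sP_j^\lambda(s)$ is the square root of
$(j+1)(j+2\lambda)/(4(j+\lambda)(j+\lambda+1))$. Hence $p\mapsto p^+$ sends each basis element to the basis element of
degree $m+1$ with the same~$Y$, multiplied by the square root of
$$ \frac{(m+1)(m+n-2)-l(l+n-3)}{4(m+\nu)(m+\nu+1)}. $$
This is largest for $l=0$. Multiplying that value by $m^2\gamma_{m+1}/\gamma_m=m(m+n-1)$, we obtain (ii) with
$$ \kappa_m^2:=\tfrac14h_mh_{m+1},\qquad h_m:=\frac{m(m+2\nu)}{m+\nu}=m+\nu-\frac{\nu^2}{m+\nu}. $$

Let $e_m$ be the normalized positive multiple of $(-1)^mP_m^\nu(x_n)$. The first three claims in (iii) follow from the
formulas above. The last one holds because $e_m\circ\tau_t$ is real and invariant under the stabilizer of $\zeta_0$
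in~$\On$, while $e_j$ spans the invariant vectors in~$\bH^j$.

Finally, $h_m-m$ increases with $m$ and lies in $[0,\nu]$. This gives the first part of~(iv), and also
$2(\kappa_m^2-\kappa_{m-1}^2)=\frac12h_m(h_{m+1}-h_{m-1})\ge h_m\ge m$.
\end{proof}

\begin{corollary}\label{irr}
A closed $G$-invariant subspace of $\HH$ containing a nonconstant function equals~$\HH$.
\end{corollary}

\begin{proof}
Such a subspace contains the components of each of its elements, hence it contains $\bH^m$ for some $m\ge1$.
Whenever it contains $\bH^m$, $m\ge1$, it contains $Ae_m$, and therefore $\bH^{m\pm1}$ by Lemma~\ref{gen}(iii).
\end{proof}

For a weight $w$, define
$$ \delta(w):=\sup_{m\ge1}\kappa_m\frac{|w_{m+1}-w_m|}{\sqrt{w_mw_{m+1}}}
 =\sup_{m\ge1}2\kappa_m\sinh\Big|\frac12\log\frac{w_{m+1}}{w_m}\Big|. $$
Since $|\log(w_{m+1}/w_m)|\le2\delta(w)/m$, any weight with $\delta(w)<\infty$ is slowly oscillating.

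\begin{lemma}\label{inf}
{\rm(a)} If $\delta(w)<\infty$, then $\|f\circ\phi\|_w\le e^{\delta(w)\ell(\phi)}\|f\|_w$ for all $f\in\HH$ and $\phi\in G$.

{\rm(b)} If $\|f\circ\tau_t\|_w^2\le e^{\beta|t|}\|f\|_w^2$ for all $t\in\RR$ and all $f\in\HH$ with $f(0)=0$,
then $\delta(w)\le\beta$.
\end{lemma}

\begin{proof}
(a) Let $f\in\EE$ and $u=f\circ\tau_t$. By parts (i) and (ii) of Lemma~\ref{gen},
\begin{align*}
\frac d{dt}\|u\|_w^2&=2\Re\sum_{m\ge1}(w_{m+1}-w_m)\spr{A^+u_m,u_{m+1}}_\circ\\
&\le2\delta(w)\sum_{m\ge1}\|u_m\|_w\|u_{m+1}\|_w\le2\delta(w)\|u\|_w^2.
\end{align*}
Integrating and using \eqref{KAK} proves the claim on~$\EE$. For general~$f$, apply it to the partial sums of
$\sum f_m$ and use Fatou's lemma.

(b) Take $f=w_m^{-1/2}e_m+w_{m+1}^{-1/2}e_{m+1}$ and
$$ y(t):=\|[f\circ\tau_t]_m\|_w^2+\|[f\circ\tau_t]_{m+1}\|_w^2. $$
The function $y$ is smooth, $y(0)=2$ and $y(t)\le2e^{\beta|t|}$, so $|y'(0)|\le2\beta$. By Lemma~\ref{gen}(iii),
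$y'(0)=2\kappa_m(w_{m+1}-w_m)/\sqrt{w_mw_{m+1}}$.
\end{proof}

For $w\equiv1$, part (a) gives the invariance of $\|\cdot\|_\circ$ proved in~\cite{BEY}. The use of the generator to bound
composition operators, as in~(a), appears for the disc in~\cite{GP}.

\begin{corollary}\label{lip}
For each $N>0$ there is a constant $K_N$ with the following property. If $|\log(w_k/w_m)|\le N|\log(k/m)|$
for all $k,m$, then
$$ \|f\circ\phi\|_w^2\le K_Ne^{N\ell(\phi)}\|f\|_w^2\qquad\text{for all }f\in\HH,\ \phi\in G. $$
\end{corollary}

\begin{proof}
Put $\epsilon_m:=2\operatorname{arsinh}(N/(4\kappa_m))$. Define a weight $v$ by setting $v_1=w_1$ and letting
$\log(v_{m+1}/v_m)$ be the point of $[-\epsilon_m,\epsilon_m]$ nearest to $\log(w_{m+1}/w_m)$. Then $\delta(v)\le N/2$.
By Lemma~\ref{gen}(iv), $N\log(1+\frac1m)-\epsilon_m=O(m^{-2})$. Summing over~$m$, we see that $|\log(v_m/w_m)|$ is
bounded in terms of $N$ and $n$ alone. Now apply Lemma~\ref{inf}(a) to~$v$.
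\end{proof}

\begin{lemma}\label{spread}
For $m\ge1$ and $t\ge0$, we have $\sum_{j\ge1}j\|[e_m\circ\tau_t]_j\|_\circ^2\ge m\cosh t$.
\end{lemma}

\begin{proof}
Write $[e_m\circ\tau_t]_j=\xi_j(t)e_j$ for $j\ge1$, and $\xi_0:=0$. Then
$\xi_j'=\kappa_{j-1}\xi_{j-1}-\kappa_j\xi_{j+1}$. For $y:=\sum_jj\xi_j^2$ this gives
$$ y'=2\sum_j\kappa_j\xi_j\xi_{j+1},\qquad y''=2\sum_j(\kappa_j^2-\kappa_{j-1}^2)\xi_j^2\ge y, $$
since the terms containing $\xi_j\xi_{j+2}$ cancel. As $y(0)=m$ and $y'(0)=0$, we conclude that
$y(t)-m\cosh t=\int_0^t\sinh(t-s)\,(y''-y)(s)\,ds\ge0$.
\end{proof}

\begin{proposition}\label{growth}
If $w$ is slowly oscillating and $\Omega_w$ is given by~\eqref{Omega}, then
$$ \sup\{\|f\circ\phi\|_w^2:\ \|f\|_w\le1,\ \ell(\phi)\le t\}\asymp\Omega_w(t),\qquad t\ge0, $$
with constants depending only on $n$ and the number $B$ in~\eqref{slow}.
\end{proposition}

\begin{proof}
Fix $t$ and abbreviate $\Omega:=\Omega_w(t)$. We first note that
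\begin{equation}\label{tail}
w_k/w_m\le B^2\,\Omega\,e^{b(|\log(k/m)|-t)_+}\qquad\text{for all }k,m.
\end{equation}
Indeed, if $k>me^t$, take $j=\lfloor me^t\rfloor\ge me^t/2$ and bound $w_j/w_m$ by $\Omega$ and $w_k/w_j$
by~\eqref{slow}. The case $m>ke^t$ is symmetric, and the remaining case is trivial.

\emph{Upper bound.} We adapt the exponential weight method of Davies~\cite{Da}. For $i\in\ZZ$ let
$E_i:=\{m:e^i\le w_m<e^{i+1}\}$ and $Q_if:=\sum_{m\in E_i}f_m$. Let $\ell(\phi)\le t$ and $d\in\ZZ$, suppose that
$E_i$ and $E_{i+d}$ are nonempty, and let $\rho$ be the distance between the sets $\log E_i$ and $\log E_{i+d}$.
By~\eqref{tail},
$$ e^{d-1}\le B^2\,\Omega\,e^{b(\rho-t)_+}. $$
Corollary~\ref{lip} applies, with $N=2b$, to the weight $k\mapsto\exp(2b\operatorname{dist}(\log k,\log E_i))$.
This weight equals $1$ on $E_i$ and is at least $e^{2b\rho}$ on~$E_{i+d}$. Together with the invariance of
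$\|\cdot\|_\circ$, this yields
$$ \|Q_{i+d}((Q_if)\circ\phi)\|_\circ\lesssim e^{-b(\rho-t)_+}\|Q_if\|_\circ
 \lesssim\min(1,\Omega e^{-d})\|Q_if\|_\circ. $$
Therefore, if $f$ has finitely many nonzero components,
$$ e^{j/2}\|Q_j(f\circ\phi)\|_\circ\lesssim\sum_{d\in\ZZ}e^{d/2}\min(1,\Omega e^{-d})\;e^{(j-d)/2}\|Q_{j-d}f\|_\circ. $$
Now $\sum_de^{d/2}\min(1,\Omega e^{-d})\lesssim\Omega^{1/2}$ and $\|f\|_w^2\asymp\sum_ie^i\|Q_if\|^2_\circ$.
Young's inequality on $\ell^2(\ZZ)$ thus gives $\|f\circ\phi\|_w^2\lesssim\Omega\|f\|_w^2$.
Fatou's lemma extends this to all~$f$.

\emph{Lower bound.} Let $m\le k$ with $s:=\log(k/m)\le t$. Put $u:=e_m\circ\tau_s$ and $\mu_j:=\|u_j\|_\circ^2$.
By invariance, Lemma~\ref{spread} and Corollary~\ref{lip}, respectively,
$$ \sum_j\mu_j=1,\qquad\sum_jj\mu_j\ge\frac k2,\qquad\sum_jj^2\mu_j\le K_2k^2. $$
The indices $j<k/8$ contribute at most $k/8$ to the middle sum, and so do the indices $j>8K_2k$.
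Hence the function $g:=\sum_{k/8\le j\le8K_2k}u_j$ satisfies
$$ \frac1{32K_2}\le\|g\|_\circ^2\le1,\qquad\text{and so}\qquad\|g\|_w^2\asymp w_k $$
by~\eqref{slow}. On the one hand, $\|e_m\circ\tau_s\|_w^2\ge\|g\|_w^2\gtrsim(w_k/w_m)\|e_m\|_w^2$. On the other hand,
$\spr{g\circ\tau_{-s},e_m}_\circ=\spr{g,u}_\circ=\|g\|_\circ^2$, so that
$\|g\circ\tau_{-s}\|_w^2\gtrsim w_m\asymp(w_m/w_k)\|g\|_w^2$. It remains to take the supremum over $m$ and~$k$.
\end{proof}

\section{Classification}\label{sclass}
By a \emph{Hilbert semi-norm} we mean a function $\|\cdot\|:\HH\to[0,\infty]$ with the following properties:
the set $X:=\{f:\|f\|<\infty\}$ is a linear space containing a nonconstant function, $\|\cdot\|$ comes from a semi-inner
product on~$X$, and $\|f\|=0$ can hold only for constant~$f$. We call it
\begin{itemize}
\item \emph{complete} if every Cauchy sequence in $X$ has a limit in~$X$;
\item \emph{closed} if its unit ball is closed in~$\HH$, that is, if it is lower semicontinuous;
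\item \emph{Moebius stable} if $C(\phi):=\sup_{\|f\|\le1}\|f\circ\phi\|$ is finite for each $\phi\in G$.
\end{itemize}
Clearly $C(\phi\psi)\le C(\phi)C(\psi)$. For a reproducing kernel Hilbert space, stability just means that $X$ is
mapped into itself by~$G$, by the closed graph theorem. To factor out the constants, we put
$$ q(f):=\inf_{c\in\CC}\|f+c\|. $$
This is again a Hilbert semi-norm, and the corresponding operator norms satisfy $C_q(\phi)\le C(\phi)$.

\begin{theorem}\label{class}
Let $\|\cdot\|$ be a Hilbert semi-norm which is either complete or closed. Then $\|\cdot\|$ is Moebius stable if and
only if
\begin{equation}\label{form}
\|f\|^2\asymp c|f(0)|^2+\|f\|_w^2,\qquad f\in\HH,
\end{equation}
for some $c\in\{0,1\}$ and some slowly oscillating weight~$w$. In that case it is both complete and closed, and
\begin{equation}\label{rate}
\sup_{\ell(\phi)\le t}C_q(\phi)^2\asymp\Omega_w(t),\qquad t\ge0.
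\end{equation}
\end{theorem}

\begin{proof}
Suppose \eqref{form} holds. Completeness, stability and \eqref{rate} follow from the remarks after \eqref{slow} and from
Proposition~\ref{growth}. For closedness, let $f^{(j)}\to f$ in $\HH$ with $\|f^{(j)}\|\le1$. A subsequence converges
weakly in $X$ to some $g$ with $\|g\|\le1$. Then $g_m=f_m$ for $m\ge1$, and also for $m=0$ if $c=1$.
Hence $\|f\|=\|g\|\le1$.

Assume now that $\|\cdot\|$ is stable. We prove \eqref{form} in three steps.

\smallskip
\emph{Step 1: the closed case.} The function $C$ is finite and lower semicontinuous on~$G$. By Baire's theorem it is
bounded on some nonempty open set, and hence, being submultiplicative, on compact sets. By~\eqref{KAK}, each $\phi$ is
a product of at most $\ell(\phi)+1$ elements of $\{\ell\le1\}$. Thus there are constants $L$ and $\beta_0$ such that
$$ L^{-1}e^{-\beta_0\ell(\phi)}\|f\|^2\le\|f\circ\phi\|^2\le Le^{\beta_0\ell(\phi)}\|f\|^2. $$
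Choose $\beta$ so large that $e^{(\beta_0-\beta)\ell}$ is integrable for the left Haar measure~$d\phi$, and put
$$ \|f\|_*^2:=\int_G\|f\circ\phi\|^2e^{-\beta\ell(\phi)}\,d\phi. $$
This Hilbert semi-norm is equivalent to~$\|\cdot\|$, and it is closed by Fatou's lemma. For $\psi\in G$,
\begin{equation}\label{smooth}
\|f\circ\psi\|_*^2=\int_G\|f\circ\phi\|^2e^{-\beta\ell(\psi^{-1}\phi)}\,d\phi\le e^{\beta\ell(\psi)}\|f\|_*^2.
\end{equation}
In particular, $\|\cdot\|_*$ is $\On$-invariant. As its balls are closed and absolutely convex,
\begin{equation}\label{conv}
\Big\|\int_\On\chi(U)\,f\circ U\,dU\Big\|_*\le\|f\|_*\int_\On|\chi(U)|\,dU
\end{equation}
for $f\in X$ and continuous~$\chi$, where $dU$ is the Haar probability measure. So $f\in X$ implies $f_m\in X$.
Since $X$ is dense in $\HH$ by Corollary~\ref{irr}, it follows that $X$ contains every~$\bH^m$.
By Schur's lemma there are $c_0\ge0$ and a weight $w$ such that
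\begin{equation}\label{diag}
\|f\|_*^2=c_0|f(0)|^2+\|f\|_w^2
\end{equation}
whenever $f$ has finitely many nonzero components.

For arbitrary $f\in\HH$, lower semicontinuity gives ``$\le$'' in~\eqref{diag}. For the reverse inequality, let
$\chi_N$ be the probability density on $\On$ proportional to $(n+\Re\operatorname{tr}U)^N$. Each $\chi_N$ is a finite
combination of characters, and $\chi_N\,dU$ concentrates at the identity as $N\to\infty$. For $\chi=\chi_N$, the integral
in \eqref{conv} is therefore a finite sum $\sum_m\lambda_{N,m}f_m$, with $\lambda_{N,m}\to1$ for each~$m$.
Applying \eqref{diag} to this sum and letting $N\to\infty$ in \eqref{conv} gives~``$\ge$''.

Thus \eqref{diag} holds on all of~$\HH$. By \eqref{smooth} and Lemma~\ref{inf}(b), $\delta(w)\le\beta$.
Hence $w$ is slowly oscillating, and \eqref{form} follows.

\smallskip
\emph{Step 2: if $\|\cdot\|$ is complete, then $q$ is closed.} We use a gliding hump argument of the kind familiar from
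automatic continuity theory~\cite{JS}. The space $E:=(X+\CC)/\CC$ is a Hilbert space with the norm~$q$.
Let $R$ be the bounded operator on $E$ given by composition with the rotation through the angle $1$ in the
$(x_1,x_2)$-plane, and let $\omega:=e^{i}$, which is not a root of unity. For $j\ge1$ put
$$ \Lambda_j(f):=\frac1{2\pi}\int_0^{2\pi}f(\tfrac12\cos s,\tfrac12\sin s,0,\dots,0)\,e^{-ijs}\,ds. $$
This is a continuous functional on $\HH$ which kills the constants. It does not kill the extension of
$(x_1+ix_2)^j$, and $\Lambda_jR=\omega^j\Lambda_j$.

We claim that some $\Lambda_j$ is bounded on~$E$. Suppose not, and let $V_j:=\prod_{1\le l<j}(R-\omega^l)$.
Since $\Lambda_jV_j$ is a nonzero multiple of~$\Lambda_j$, we can choose $g_j\in E$ inductively so that
$$ q(g_j)\le2^{-j}(1+\|R\|)^{-j},\qquad\Big|\Lambda_j\Big(\sum_{l\le j}V_lg_l\Big)\Big|\ge j. $$
The series $f:=\sum_lV_lg_l$ converges in~$E$. Its tail $\sum_{l>j}V_lg_l$ still converges when the common factor
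$R-\omega^j$ is removed from each term. So the tail lies in $(R-\omega^j)E$, and $\Lambda_j$ annihilates it.
Thus $|\Lambda_j(f)|\ge j$ for all~$j$, which is absurd because $f$ is bounded on $|x|=\frac12$. This proves the claim.

Let $Y$ be the set of limits in $\HH$ of sequences $f^{(k)}$ with $q(f^{(k)})\to0$. It is a $G$-invariant subspace,
and its closure is annihilated by any $\Lambda_j$ that is bounded on~$E$. By Corollary~\ref{irr}, $Y$ consists of
constants. The map $f\mapsto f-f(0)$ from $E$ to $\HH$ therefore has closed graph, so it is continuous. The image $S$
of the unit ball of $E$ is then weakly compact, hence closed in~$\HH$. So is $\{q\le1\}=\{f:f-f(0)\in S\}$.

\smallskip
\emph{Step 3: the complete case.} By Steps 1 and~2, $q\asymp\|\cdot\|_w$ with $w$ slowly oscillating. It remains to
account for the constants. We use the theorem of Margulis \cite{Ma} and Sullivan \cite{Su} for $n\ge5$ and of Drinfeld
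\cite{Dr} for $n=3,4$ (see also~\cite{Lu}): there exist $U_1,\dots,U_r\in SO(n)$ and $\epsilon>0$ such that
$$ \sum_{i=1}^r\|f\circ U_i-f\|_\pbn^2\ge\epsilon\|f\|_\pbn^2 $$
for all $f\in L^2(\pbn)$ of mean zero. A spectral gap is used for a similar purpose in~\cite{Ro}.

The operator $Df:=\sum_i(2f-f\circ U_i-f\circ U_i^{-1})$ is thus invertible on each $\bH^m$, $m\ge1$, with inverse of
norm at most~$1/\epsilon$. If $\|f\|_w<\infty$, then $g:=\sum_{m\ge1}D^{-1}f_m$ belongs to $\HH$ and satisfies
$\|g\|_w\le\|f\|_w/\epsilon$ and $Dg=f-f(0)$. Since $D$ is bounded on $X$ and kills the constants,
$$ \|f-f(0)\|\lesssim q(g)\lesssim\|f\|_w\lesssim\|f\|. $$
By stability, $X$ contains an $f$ with $f(0)\neq0$, so $\one\in X$. The last display and the triangle inequality now give
$\|f\|\asymp|f(0)|\,\|\one\|+\|f\|_w$, which is~\eqref{form}.
\end{proof}

\begin{remark}
The theorem fails if the semi-norm is neither complete nor closed. For each $(n-2)$-sphere $\Sigma\subset\pbn$, choose one
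of the two caps it bounds, and let $u_\Sigma$ be the hyperbolic Poisson integral of the indicator of that cap.
For finite sums $f=c+\sum c_\Sigma u_\Sigma$, put $\|f\|^2:=\sum|c_\Sigma|^2$. Since $|c_\Sigma|$ is the size of the jump of
the boundary values of $f$ across~$\Sigma$, this is a well-defined $G$-invariant Hilbert semi-norm.
The resulting space is not even separable.
\end{remark}

\section{Uniqueness}\label{suniq}
We can now single out the Dirichlet semi-norm \eqref{dir} among all stable ones.

\begin{theorem}\label{uniq}
Let $\|\cdot\|$ be a Moebius stable Hilbert semi-norm which is either complete or closed, and suppose that
$$ \liminf_{|a|\to1}C(\phi_a)<\infty. $$
Then $M:=\sup_{\phi\in G}C(\phi)$ is finite, and there is $\alpha>0$ such that
\begin{equation}\label{sharp}
M^{-1}\alpha\|f\|_\circ\le\|f\|\le M\alpha\|f\|_\circ\qquad\text{for all }f\in\HH.
\end{equation}
\end{theorem}

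\begin{proof}
By Theorem~\ref{class}, \eqref{form} holds, so $C$ is bounded on~$\On$. By~\eqref{KAK}, $C(\tau_t)$ is then bounded along
a sequence of values of $t$ tending to infinity. Let $U$ move continuously from the identity to a rotation sending
$\zeta_0$ to~$-\zeta_0$. Then $\ell(\tau_tU\tau_t)$ moves from $2t$ to~$0$. By \eqref{KAK} again, every $\phi$ with
$\ell(\phi)\le2t$ has the form $U_1\tau_tU\tau_tU_2$ with $U,U_1,U_2\in\On$. Hence $M<\infty$.

By~\eqref{rate}, $\Omega_w$ is bounded, so $\|f\|^2\asymp c|f(0)|^2+\|f\|_\circ^2$. If we had $c=1$, then
$|f(a)|\lesssim\|f\circ\phi_a\|\lesssim\|f\|_\circ$ would hold for all $a\in\bn$ and all $f$ with $f(0)=0$.
Let $Z_m\in\bH^m$ represent the evaluation at $\zeta_0$ with respect to $\spr{\cdot,\cdot}_\pbn$, so that
$Z_m(\zeta_0)=\|Z_m\|_\pbn^2=d_m$. For $f=\sum_{m=1}^NZ_m/\gamma_m$, \eqref{dim} gives
$$ f(\zeta_0)=\|f\|_\circ^2=\sum_{m=1}^N\frac{d_m}{\gamma_m}\to\infty\qquad\text{as }N\to\infty, $$
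a contradiction. So $c=0$ and $\|\cdot\|\asymp\|\cdot\|_\circ$.

It remains to obtain the constant. Let $W$ be the set of weights $v$ such that
$$ \inf_{\phi\in G}\|f\circ\phi\|\le\|f\|_v\le\sup_{\phi\in G}\|f\circ\phi\|\qquad\text{whenever }\|f\|_\circ<\infty. $$
It suffices to show that $W$ contains a constant sequence~$\alpha^2$, for then
$M^{-1}\|f\|\le\alpha\|f\|_\circ\le M\|f\|$.

The set $W$ is convex, and its elements are uniformly bounded above and away from zero. By dominated convergence, it is
compact in the product topology. It is nonempty because, by Schur's lemma, $\int_\On\|f\circ U\|^2\,dU=\|f\|_v^2$ for
some~$v$. For the same reason, the formula
$$ \|f\|^2_{\Pi_tv}:=\int_\On\|f\circ U\circ\tau_t\|_v^2\,dU $$
defines a map $\Pi_t:W\to W$. Explicitly,
$$ (\Pi_tv)_m=\sum_{k\ge1}p_t(m,k)v_k,\qquad p_t(m,k):=\int_\On\|[e_m\circ U\circ\tau_t]_k\|_\circ^2\,dU, $$
where $\sum_kp_t(m,k)=1$. So $\Pi_t$ is affine and continuous on~$W$, and by the Markov--Kakutani theorem it has a fixed
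point $v^t\in W$. This means that
\begin{equation}\label{fix}
\sum_{k\neq m}p_t(m,k)(v^t_k-v^t_m)=0,\qquad m\ge1.
\end{equation}
For fixed $m$ we have $\|f\circ\tau_t-f-tAf\|_\circ=O(t^2)$ as $t\to0$, uniformly over unit vectors $f\in\bH^m$. Hence
$$ \sum_{|k-m|\ge2}p_t(m,k)=O(t^4),\qquad
\frac{p_t(m,m\pm1)}{t^2}\to p_m^\pm:=\int_\On\|A^\pm(e_m\circ U)\|_\circ^2\,dU, $$
and $p_m^+>0$ by Lemma~\ref{gen}(iii). Let $v\in W$ be a limit point of $v^t$ as $t\to0$.
Dividing \eqref{fix} by $t^2$ and passing to the limit, we get
$$ p_1^+(v_2-v_1)=0,\qquad p_m^+(v_{m+1}-v_m)=p_m^-(v_m-v_{m-1})\quad(m\ge2). $$
By induction, $v$ is constant.
\end{proof}

\begin{remark}
Theorem~\ref{uniq} contains the theorem of~\cite{BE}. Indeed, a semi-norm $(\sum_mc_m\|f_m\|^2_\pbn)^{1/2}$ with
$c_m\ge0$ is lower semicontinuous. If it is $G$-invariant and not identically zero, then its null space consists of
constants by Corollary~\ref{irr}. So \eqref{sharp} holds with $M=1$.
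\end{remark}

The next result shows that the factor $M$ in \eqref{sharp} cannot be lowered.

\begin{proposition}\label{opt}
Let $1<L<M$. There is a complete and closed Hilbert semi-norm with $C(\phi)\le M$ for all $\phi\in G$, such that no
$\alpha>0$ satisfies $L^{-1}\alpha\|f\|_\circ\le\|f\|\le L\alpha\|f\|_\circ$ for all~$f$.
\end{proposition}

\begin{proof}
Fix $\lambda\in(L^2,M^2)$ and $k\ge2$. Let $w_1=\lambda$, $w_k=1/\lambda$, and $w_m=1$ otherwise. For
$\|\cdot\|=\|\cdot\|_w$, the two inequalities applied to $e_1$ and $e_k$ would give $\lambda\le L^2$, so no $\alpha$ exists.

Write $f=f_k+g$. By~\eqref{dim}, for all $\phi\in G$,
$$ \|[f_k\circ\phi]_1\|_\circ\le\gamma_1^{1/2}\sup|f_k|\le\epsilon_k\|f_k\|_\circ,
 \qquad\epsilon_k:=(\gamma_1d_k/\gamma_k)^{1/2}. $$
Since $\|f\|_\circ^2\le\|f_k\|_\circ^2+\lambda\|g\|_\circ^2\le\lambda\|f\|_w^2$, it follows that
\begin{align*}
\|f\circ\phi\|_w^2&\le\|f\|_\circ^2+(\lambda-1)(\|g\|_\circ+\epsilon_k\|f_k\|_\circ)^2\\
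&\le\|f_k\|_\circ^2+\lambda\|g\|_\circ^2+(\lambda-1)(\epsilon_k+\epsilon_k^2)\|f\|_\circ^2\\
&\le\lambda\big(1+(\lambda-1)(\epsilon_k+\epsilon_k^2)\big)\|f\|_w^2.
\end{align*}
As $\epsilon_k\to0$, the last coefficient is below $M^2$ for large~$k$.
\end{proof}

\begin{remark}
The boundedness hypothesis in Theorem~\ref{uniq} cannot be relaxed to any prescribed rate of growth.
Let $\eta\ge1$ be a function increasing to infinity. Choose integers $1=m_0<m_1<\dots$ with $m_{j+1}\ge2m_j$ and
$\eta(\log(m_{j+1}/m_j))\ge2^j$, and put $w_m:=2^j$ for $m_j\le m<m_{j+1}$. This weight is unbounded and slowly
oscillating, and $\Omega_w\le2\eta$. By Proposition~\ref{growth}, $\|\cdot\|_w$ satisfies
$C(\phi)^2\lesssim\eta(\ell(\phi))$.
\end{remark}

\section{The holomorphic case}\label{hol}
In this section, $\HH$ denotes the holomorphic functions on the unit ball $\Bn\subset\CC^n$, $n\ge1$, and $G$ is the
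automorphism group of~$\Bn$. We replace $\On$ by~$U(n)$, take for $\bH^m$ the holomorphic polynomials homogeneous of
degree~$m$, and put $\ell(\phi):=\log\frac{1+|\phi(0)|}{1-|\phi(0)|}$. The invariant Dirichlet semi-norm \cite{Zh} is
given by \eqref{dir} with $\gamma_m=(n)_m/\Gamma(m)$, so the monomials are orthogonal and
$\|z^\alpha\|_\circ^2=|\alpha|\,\alpha!/|\alpha|!$. All other definitions are unchanged.

\begin{theorem}
Theorems \ref{class} and \ref{uniq} hold in this setting for every Hilbert semi-norm which is either closed, or
complete with $\|\one\|=0$. Proposition~\ref{opt} holds as well.
\end{theorem}

\begin{proof}
The spaces $\bH^m$ are irreducible and mutually inequivalent under~$U(n)$, with $d_m=(n)_m/m!$.
Hence \eqref{dim} holds, and \eqref{point} follows by homogeneity. The factorization \eqref{KAK} holds with
$$ \tau_t(z):=\frac{(\sqrt{1-r^2}\,z_1,\dots,\sqrt{1-r^2}\,z_{n-1},\,z_n+r)}{1+rz_n},\qquad r=\tanh\frac t2. $$
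We check Lemma~\ref{gen}. For $f\in\bH^m$ we have $A^+f=-\frac m2z_nf$ and $A^-f=\frac12\partial_nf$.
Part (i) follows by differentiating the invariance of the Dirichlet product. For $|\alpha|=m$,
$$ \|z_nz^\alpha\|_\circ^2=\frac{\alpha_n+1}m\|z^\alpha\|_\circ^2, $$
which gives (ii) with $\kappa_m=\frac12\sqrt{m(m+1)}$. These numbers satisfy~(iv). Part (iii) holds with
$e_m=(-z_n)^m/\sqrt m$, because $e_m\circ\tau_t$ is a power series in $z_n$ with real coefficients.

Apart from these facts, the proofs above used the real ball in only two places. In Step~2 of the proof of
Theorem~\ref{class}, we now take $Rf(z):=f(\omega z)$ and define $\Lambda_j$ by integrating over the circle
$s\mapsto\frac12e^{is}\zeta_0$. Step~3 is not needed, since $\|\one\|=0$ means that $q=\|\cdot\|$.
\end{proof}

For $n=1$ and diagonal norms, the equivalence of stability with slow oscillation is the result of \cite{LLQR} quoted in
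the Introduction. Likewise, the equivalence $\|\cdot\|\asymp\|\cdot\|_\circ$ for uniformly bounded actions on holomorphic
functions was known under continuity hypotheses \cite{AF,CP}. To our knowledge, the classification for $n\ge2$ and the
two-sided estimate \eqref{rate} are new in the holomorphic setting too.

\end{document}
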